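# Reducing Gaussian copula models to Gaussian models in high dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Gaussian copula model, a normal vector is observed through unknown increasing transformations of its $d$ components. For fixed $d$, these transformations cause no asymptotic loss of information. We show that this persists, for all decision problems with bounded loss at once, when $d$ is almost as large as the sample size $n$. If the spectrum of the correlation matrix is bounded away from zero and infinity, a simple randomized function of the ranks is within total variation distance $O(\sqrt{d/k}\,\log^2 n)$ of the sample correlation matrix of $n-k$ Gaussian observations. A version for small sets of variables covers exponentially large $d$. The starting point is a non-asymptotic, second order concentration bound for normal scores that holds for every correlation matrix.

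## 1. Introduction

Much of multivariate analysis concerns the sample correlation matrix of Gaussian data. Tests of independence, canonical correlations and graphical model selection all rest on its distribution. Real variables are seldom normal, and a standard remedy is to assume only that they become jointly normal after unknown increasing transformations. This is the Gaussian copula, or nonparanormal, model.

A basic question is what the unknown transformations cost. In fixed dimension they asymptotically cost nothing. Klaassen and Wellner (1997) and Hoff, Niu and Wellner (2014) show that the ranks carry as much information as Gaussian data with unknown variances. To our knowledge, the question has remained open in growing dimension. There, rates of convergence have been recovered one problem at a time, mostly with estimators that are inefficient already for $d=2$.

Engelke, Lalancette and Volgushev (2021) treat a related problem for extremal graphical models. They compute second moments of an unbounded function of the ranks, and control the effect of ranking in finite samples through weighted bounds on the marginal quantile processes. The resulting matrix is then passed to algorithms designed for Gaussian data. This suggests studying normal scores, another unbounded function of the ranks, for which we seek a guarantee that applies to every procedure based on correlations.

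Our first result is a concentration bound. The normal scores correlation matrix differs from the sample correlation matrix of the latent Gaussian data by only $O_{\mathbb P}((\log\log n+\log d)/n)$ in every entry.

Our main result is a reduction. We generate $k$ variables of pure noise and regress them out of the normal scores. If $k\gg d\log^4 n$, the correlation matrix of the residuals cannot be distinguished from that of $n-k$ Gaussian observations. Each unknown margin thus costs at most a polylogarithmic number of observations, and the total is negligible for $d=o(n/\log^4 n)$. For $d=o(\sqrt n/\log^2n)$ we obtain asymptotic equivalence in Le Cam's sense with no loss of observations.

Section 2 gives background. Section 3 states the concentration bound and Section 4 the reduction. Applications and open questions follow in Sections 5 and 6. All proofs are in the Supplementary Material, whose sections carry the prefix "S".

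### 1.1. Related work on rank-based inference in Gaussian copula models

For fixed $d$, Segers, van den Akker and Werker (2014) construct efficient rank-based estimators of structured correlation matrices. The fixed-dimensional theory relies on normal approximation. A Wishart matrix, however, is close to a Gaussian one in total variation only when $d^3=o(n)$ (Jiang and Li, 2015; Bubeck et al., 2016).

In high dimensions, Liu, Lafferty and Wasserman (2009) obtain the entrywise rate $n^{-1/4}$, up to logarithms, for truncated normal scores. Mai, He and Zou (2023) prove uniform consistency of normal scores for $\log d=o(n/\log n)$. Liu et al. (2012) and Xue and Zou (2012) reach the rate $\sqrt{\log d/n}$ with Kendall's tau and Spearman's rho. Separate analyses of these two statistics treat spectral norms (Mitra and Zhang, 2014), causal graphs (Harris and Drton, 2013), confidence intervals (Barber and Kolar, 2018) and mutual information (Singh and Póczos, 2017). Bücher et al. (2026) linearize rank-based tail dependence functions in high dimensions. None of these works compares the statistical experiments.

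Several of our tools come from elsewhere.

- Conditioning on one column of the data is used by Hoff, Niu and Wellner (2014, Theorem 3.1).
- Randomizing ranks to obtain exact normal theory under a null hypothesis goes back to Bell and Doksum (1965).
- Random rotations appear in the reductions of Brennan and Bresler (2019).
- We use the second moment method for mixtures, a Brascamp–Lieb inequality of Barthe et al. (2011), and the splitting into light and heavy entries of Friedman, Kahn and Szemerédi (1989).

### Notation

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm and $\|\cdot\|_\infty$ for the largest absolute entry. The rescaling of $M$ to unit diagonal is $\operatorname{cor}(M)$, and $M_J$ is a principal submatrix. Throughout, $n\ge16$, $d\ge2$, $N=n-1$ and $L=\log\log n$. The space of vectors in $\mathbb R^n$ with zero sum is $H$. Positive constants $c,C$ may change between lines. They are universal, except that they may depend on the spectral bound $K$ when one is assumed.

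## 2. Background

### 2.1. Gaussian copula models

Let $Z$ be an $n\times d$ matrix with independent $\mathcal N(0,\Sigma)$ rows, where $\Sigma$ is a correlation matrix. We observe $X_{ij}=f_j(Z_{ij})$ for unknown strictly increasing functions $f_j$. The columns of $X$ and $Z$ have the same ranks. The two distributions also have the same conditional independence relations and the same mutual information.

### 2.2. The Gaussian benchmark

Let $u_j\in H$ be the $j$th column of $Z$, centered and scaled to unit length, and put $U=(u_1,\dots,u_d)$. The unobserved sample correlation matrix is $R=U^\top U$. We denote its law by $\mathsf P_{n,\Sigma}$. It is the law of $\operatorname{cor}(W)$ for a Wishart matrix $W$ with scale $\Sigma$ and $N$ degrees of freedom.

The law of $U$ is invariant under orthogonal maps of $H$. Conditionally on $R$ we may therefore write
$$u_j=Ov_j,\qquad j=1,\dots,d,\tag{2.1}$$
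where the $v_j\in H$ are fixed vectors with Gram matrix $R$ and $O$ is a Haar distributed orthogonal map of $H$. For $d<N$ we may take $O$ in $SO(H)$.

In particular, the ranks can be simulated exactly from $R$ without knowing $\Sigma$. No rank-based procedure can thus improve on the procedures based on $R$. Our aim is a converse.

## 3. Normal scores and concentration bounds

### 3.1. The normal scores correlation matrix

Let $a^0_r=\Phi^{-1}(r/(n+1))$ and $a=a^0/\|a^0\|\in H$. For $u\in H$ with distinct coordinates, let $b(u)$ be the rearrangement of $a$ that is ordered like $u$. The vectors $b_j=b(u_j)$ depend only on the ranks. With $B=(b_1,\dots,b_d)$, the normal scores correlation matrix is $\hat R=B^\top B$.

Chebyshev's sum inequality gives $\langle b_j,u_j\rangle>0$. We define the ranking errors
$$e_j=\frac{b_j}{\langle b_j,u_j\rangle}-u_j,\qquad E=(e_1,\dots,e_d).$$
Each $e_j$ is a function of $u_j$ alone and is orthogonal to it. Moreover,
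$$\hat R=\operatorname{cor}(R+\Delta),\qquad \Delta=U^\top E+E^\top U+E^\top E.\tag{3.1}$$

### 3.2. Concentration around the Gaussian benchmark

**Theorem 1.** *For every correlation matrix $\Sigma$ and every $\delta\in(0,1)$, with probability at least $1-\delta$,*
$$\|\hat R-R\|_\infty\le C\,\frac{\log\log n+\log(d/\delta)}{n}.$$

It follows that $\|\hat R-\Sigma\|_\infty=O_{\mathbb P}(\sqrt{\log d/n})$, with no truncation of the scores and no restriction on $d$. If $\log d=o(\sqrt n)$, then $\sqrt n\|\hat R-R\|_\infty\to0$ in probability, so all entries are efficient simultaneously.

## 4. Reduction to the Gaussian model

### 4.1. Regressing out noise

The matrix $\hat R$ takes finitely many values, so some randomization is needed.

> **Algorithm 1.** Input: the ranks and an integer $1\le k\le N/2$.
> 1. Compute the normal scores $b_1,\dots,b_d$.
> 2. Draw $k$ independent standard Gaussian vectors in $\mathbb R^n$.
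> 3. Regress each $b_j$ on these vectors and an intercept.
> 4. Return the correlation matrix $R^*$ of the residuals.

Equivalently, $R^*=\operatorname{cor}(B^\top\Pi B)$, where $\Pi$ projects onto a uniformly random subspace of $H$ of dimension $m=N-k$. Applied to $U$ in place of $B$, the algorithm would return a matrix with law exactly $\mathsf P_{n-k,\Sigma}$.

### 4.2. Approximation in total variation

Let $\mathcal C_K$ be the set of $d\times d$ correlation matrices with all eigenvalues in $[1/K,K]$. The following is our main result.

**Theorem 2.** *For every $\Sigma\in\mathcal C_K$ and $1\le k\le N/2$,*
$$d_{\rm TV}\big(\mathcal L(R^*),\mathsf P_{n-k,\Sigma}\big)\le C\sqrt{\frac dk}\,(\log n)^2.\tag{4.1}$$

Take any procedure based on a correlation matrix and any loss with values in $[0,1]$. Its risk when applied to $R^*$ is within (4.1) of its risk for $n-k$ Gaussian observations, uniformly over $\mathcal C_K$ and over the margins. If $d=o(n/\log^4n)$, we can choose $k=o(n)$ so that the bound tends to zero.

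**Remark 1.** The algorithm adds noise of order $\sqrt k/n$ to each of about $d^2$ entries. Theorem 1 alone would therefore require $k\gg d^2$. To reach $k$ of order $d$, up to logarithms, we show that the ranking errors remain random enough given $R$ for their effects to cancel.

**Corollary 1.** *Consider the experiments of observing the ranks and of observing $R$, both with sample size $n$ and parameter set $\mathcal C_K$. Their Le Cam distance is at most $C(d^2\log^4n/n)^{1/3}$.*

For Algorithm 1, the range of dimensions in Theorem 2 is sharp up to logarithms.

**Proposition 1.** *Let $\Sigma$ be block diagonal, with $d/2$ blocks of size two and correlation $1/2$. If $n\to\infty$ and $d(\log\log n)^2/n\to\infty$, the distance in (4.1) tends to one for every choice of $k\le N/2$.*

### 4.3. Dimensions beyond the sample size

For $d>n$, Gaussian guarantees typically follow from a union bound over small sets of variables. These transfer as well, and no upper bound on the spectrum is needed.

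**Theorem 3.** *Let $\Sigma$ be any correlation matrix, let $\delta\in(0,1)$ and $16s\le k\le N/2$, and put $\tau=\log\log n+\log(d/\delta)$. There is an event $\mathcal E$ of probability at least $1-\delta$ with the following property. If $|J|\le s$, $\Sigma_J\succeq\lambda I$ with $\lambda>0$, and $\mathcal B$ is a Borel set with $\mathsf P_{n-k,\Sigma_J}(\mathcal B)\le e^{-t}$ for some $0<t\le ck$, then*
$$\mathbb P(\mathcal E,\ R^*_J\in\mathcal B)\le\exp\Big(-t+C\,\frac{s\tau}{\lambda}\sqrt{\frac tk}\Big)+Ce^{-ck}.$$

## 5. Applications

**Tests of conditional independence.** For Gaussian data, the tests of Wilks and Roy for independence of two groups of variables given a third have known null distributions. Applied to $R^*$, with the critical values for sample size $n-k$, they keep their Gaussian size and power up to the error (4.1). The groups may contain $o(n/\log^4n)$ variables, and no sparsity is required.

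**Graph selection.** Let $d\ge n$ and $s\log d=o(k)$. Suppose that all $\Sigma_J$ with $|J|\le s$ have eigenvalues bounded away from zero. Consider a procedure that succeeds unless some submatrix indexed by such a $J$ falls in a set $\mathcal B_J$, whose Gaussian probability is at most $d^{-(1+\varepsilon)s}$ for a fixed $\varepsilon>0$.

With $\delta=1/d$, Theorem 3 changes this bound to $d^{-(1+\varepsilon-o(1))s}$ on $\mathcal E$. The procedure therefore succeeds on $R^*$ with probability tending to one, with its Gaussian thresholds unchanged. This covers selection by partial correlations, as in the PC algorithm, throughout the range $s\log d=o(n)$.

**Mutual information.** The mutual information of the $d$ variables is $\mathcal I=-\frac12\log\det\Sigma$. Singh and Póczos (2017) give an estimator with an error bound of order $d/\sqrt n$, whereas the Gaussian rate is $\sqrt{d/n}$. Put
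$$\hat{\mathcal I}=-\frac12\log\det R^*+\frac12\sum_{i=0}^{d-1}\big(\mathbb E\log\chi^2_{m-i}-\mathbb E\log\chi^2_m\big).$$

**Corollary 2.** *If $d\log^4n=o(k)$, then $\hat{\mathcal I}-\mathcal I=O_{\mathbb P}(\sqrt{d/n})$ uniformly over $\mathcal C_K$.*

## 6. Extensions and future work

We have not optimized the logarithms in Theorem 2. We also do not know whether Corollary 1 extends from $d$ of order $\sqrt n$ to $d$ of order $n$, up to logarithms.

Proposition 1 concerns Algorithm 1 only. Its proof identifies a bias of order $\log\log n/n$, and a construction that corrects this bias might reach larger dimensions. Margins with atoms lose information in general and would need a different benchmark.

# Supplementary Material

Section S1 proves the results of Sections 4 and 5, Section S2 proves Theorem 1, and Section S3 contains four lemmas. We use three standard facts.

**(F1)** Let $\theta$ be uniform on the unit sphere of $\mathbb R^p$. Then $\mathbb Ee^{\langle x,\theta\rangle}\le e^{\|x\|^2/(2p)}$. A 1-Lipschitz function of $\theta$ exceeds its mean by $C\sqrt{t/p}$ with probability at most $e^{-t}$.

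**(F2)** A standard Gaussian $p\times q$ matrix has largest singular value at most $\sqrt p+\sqrt q+x$. If $p\ge q$, its smallest singular value is at least $\sqrt p-\sqrt q-x$. Each bound fails with probability at most $e^{-x^2/2}$ (Davidson and Szarek, 2001). Hence, for $|J|\le N/32$, with probability at least $1-2e^{-cn}$,
$$\lambda_{\min}(\Sigma_J)I/16\preceq R_J\preceq16\|\Sigma_J\|I.\tag{S.1}$$

**(F3)** Let $Q$ be a uniformly random projection of rank $r$ in $\mathbb R^p$, and let $F$ have $q$ orthonormal columns. Then $F^\top QF$ has the law of $(G^\top G)^{-1/2}G_1^\top G_1(G^\top G)^{-1/2}$. Here $G$ is a standard Gaussian $p\times q$ matrix and $G_1$ consists of its first $r$ rows.

In particular, suppose that $Y\in H^d$ has Gram matrix $M\succ0$ and that $k,m\ge d$. Then $Y^\top\Pi Y$ has the matrix beta density (Muirhead, 1982, Section 3.3)
$$p_M(S)=c_{m,k,d}\,\frac{(\det S)^{(m-d-1)/2}\det(M-S)^{\alpha}}{(\det M)^{\gamma}},\qquad0\prec S\prec M,\tag{S.2}$$
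where $\alpha=(k-d-1)/2$ and $\gamma=(N-d-1)/2$. If $\beta\sim p_I$, then $M^{1/2}\beta M^{1/2}\sim p_M$.

Now let $16d\le k\le N/2$. Put $\kappa=k/N$ and
$$\mathcal G=\{S\succ0:\ I-S\succeq\kappa I/32\}.$$
By (F2) and (F3), $I-\beta\succeq\kappa I/16$ with probability at least $1-2e^{-k/32}$. Also $\|M^{1/2}\beta M^{1/2}-\beta\|\le3\|M-I\|$ when $\|M-I\|\le1$. For symmetric $A$ with $\|A\|\le c\kappa$, and with $T=I-S$, we obtain
$$p_{I+A}(\mathcal G^c)\le2e^{-k/32},\qquad \frac{p_{I+A}}{p_I}=\frac{\det(I+T^{-1}A)^\alpha}{\det(I+A)^\gamma}\quad\text{on }\mathcal G.\tag{S.3}$$

Finally, let $p$ be a density and let $\tilde p\ge0$ vanish where $p$ does. The Cauchy–Schwarz inequality gives
$$\|\tilde p-p\|_1^2\le\Big(\int\frac{\tilde p^2}{p}-1\Big)+2\Big(1-\int\tilde p\Big).\tag{S.4}$$

## S1. Proofs of the reduction results

### S1.1. Proof of Theorem 2

Put $\eta=d\log^4n/k$. We must bound the distance by $C\sqrt\eta$, so we may assume that $\eta$ is below a small constant. Then $16d\le k$, $e^{-ck}\le C/n$ and $1/n\le\eta$.

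By (S.1), we may condition on a matrix $R$ with spectrum in $[1/(16K),16K]$. With $Y=U+E$ we have $R^*=\operatorname{cor}(Y^\top\Pi Y)$. The law $\mathsf P_{n-k,\Sigma}$ is obtained by applying $\operatorname{cor}$ to $p_R$ and averaging over $R$. It therefore suffices to compare the conditional law of $Y^\top\Pi Y$ with $p_R$.

Let $\ell$ and the truncated error matrix $\bar E$ be as in Lemma S4, and let $\mathcal E$ be the event in part (i) of that lemma. Put
$$D=U^\top\bar E+\bar E^\top U,\qquad A=R^{-1/2}DR^{-1/2}.$$
Then $\mathbb P(\mathcal E^c)\le C/n$. On $\mathcal E$ we have $Y^\top Y=R+D+\bar E^\top\bar E$ and
$$\|A\|\le\epsilon:=C\frac{\sqrt d\,(\log n)^{7/2}}n,\qquad\|A\|_F\le C\frac{d\log n}n.\tag{S.5}$$
Note that $\epsilon/\kappa\le C\eta$ is small.

**Step 1: the quadratic term.** On $\mathcal E$, the eigenvalues of $R+D$ are bounded below by a constant. Lemma S2 and Lemma S4(ii) give
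$$\mathbb E\big[\mathbf 1_{\mathcal E}\|p_{Y^\top Y}-p_{R+D}\|_1\big]\le C\frac{n\sqrt d\,\ell^2}{\sqrt k}+Ce^{-ck}\le C\sqrt\eta.$$
After conjugation by $R^{-1/2}$, it remains to compare $\mathbb E[\mathbf 1_{\mathcal E}p_{I+A}]$ with $p_I$. Let $\tilde p=\mathbf 1_{\mathcal G}\,\mathbb E[\mathbf 1_{\mathcal E}p_{I+A}]$. By (S.3), $\int\tilde p\ge1-C/n$. In view of (S.4), it is enough to prove
$$\int\tilde p^2/p_I\le e^{C\eta^2}.\tag{S.6}$$

**Step 2: the second moment.** Let $(A',\mathcal E')$ be an independent copy of $(A,\mathcal E)$. For matrices $g,h$ of small norm, define
$$\phi(g,h)=\log\frac{\det(I+g)\det(I+h)}{\det(I+g+h)}=\sum_{r\ge2}\frac{(-1)^r}r\operatorname{tr}\big\{(g+h)^r-g^r-h^r\big\}.$$
On $\mathcal E\cap\mathcal E'$ and for $S\in\mathcal G$, (S.3) gives
$$\frac{p_{I+A}\,p_{I+A'}}{p_I}=p_{I+A+A'}\,e^F,\qquad F=\alpha\,\phi(T^{-1}A,T^{-1}A')-\gamma\,\phi(A,A').$$
To integrate in $S$, put $M=I+A+A'$ and substitute $S=M^{1/2}\beta M^{1/2}$, where $\beta\sim p_I$ is independent of both copies. If $S\in\mathcal G$, then $T_0:=I-\beta\succeq\kappa I/64$. Hence
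$$\int\tilde p^2/p_I\le\mathbb E\big[\mathbf 1\{T_0\succeq\kappa I/64\}\,\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal E'}\,e^F\big].\tag{S.7}$$

**Step 3: expansion of $F$.** Fix $\beta$ with $T_0\succeq\kappa I/64$, and put $x=A/\kappa$ and $y=A'/\kappa$. A *word* of degree $r$ is a product $G_0z_1G_1\cdots z_rG_r$, where each $z_i$ is $x$ or $y$, and the $G_i$ have norm at most one and depend only on $\beta$. Call a series of words *admissible* if the absolute coefficients of degree $r$ sum to at most $C^{r+1}$.

Sums and products of admissible series are admissible, with a new constant. So is a scalar power series with positive radius of convergence, evaluated at an admissible series without constant term. Both statements follow by comparison with scalar geometric series.

By the binomial series, $h=(M^{1/2}-I)/\kappa$ is admissible and has no constant term. The same holds for
$$g=(T_0-T)/\kappa=h\beta+\beta h+\kappa h\beta h.$$
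Since $\|\kappa T_0^{-1}\|\le64$, the series
$$\kappa T^{-1}=\sum_{r\ge0}(\kappa T_0^{-1}g)^r\,\kappa T_0^{-1}$$
is admissible too. Now $T^{-1}A=(\kappa T^{-1})x$, $T^{-1}A'=(\kappa T^{-1})y$, $\alpha\le k$ and $\gamma\kappa^2\le k$. Thus $F/k$ is the trace of an admissible series in which every word contains both $x$ and $y$. All these series converge absolutely, because $\epsilon/\kappa$ is small.

We sort the words into three groups: those with exactly one $x$, those with several $x$ and exactly one $y$, and the rest. Cyclicity of the trace gives
$$F=\operatorname{tr}(A\Psi')+\operatorname{tr}(A'\Psi)+F_0.$$
Here $\Psi'$ depends only on $(\beta,A')$, $\Psi$ depends only on $(\beta,A)$, and
$$\|\Psi\|,\ \|\Psi'\|\le Ck\epsilon/\kappa^2.$$
Each word in the last group has degree at least four and at least two factors $x$. Bound two of these factors in Frobenius norm and all others in operator norm. By (S.5),
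$$|F_0|\le Ck\,\frac{\|A\|_F^2\,\epsilon^2}{\kappa^4}\le C\frac{d^3\log^9n}{k^3}\le C\eta^2.$$

**Step 4: the linear terms.** Conditionally on $\beta$ and on the second copy, Lemma S4(iii) gives, on $\mathcal E'$,
$$\log\mathbb Ee^{2\operatorname{tr}(A\Psi')}\le C\,\frac{d\ell^2}n\Big(\frac{k\epsilon}{\kappa^2}\Big)^2\le C\,\frac{d^2\log^8n}{k^2}=C\eta^2.$$
The same holds with the copies exchanged. By the Cauchy–Schwarz inequality, for each fixed $\beta$ as above,
$$\mathbb E\big[\mathbf 1_{\mathcal E}\mathbf 1_{\mathcal E'}e^F\big]\le e^{C\eta^2}\,\mathbb E\big[\mathbf 1_{\mathcal E'}e^{2\operatorname{tr}(A\Psi')}\big]^{1/2}\,\mathbb E\big[\mathbf 1_{\mathcal E}e^{2\operatorname{tr}(A'\Psi)}\big]^{1/2}\le e^{C\eta^2}.$$
With (S.7), this proves (S.6). ∎

### S1.2. Proof of Theorem 3

If $\tau>cn$, the bound is trivial for large $C$, since $\lambda\le1$ and $t\le k\le n$. Otherwise, let $\mathcal E$ be the event (S.8) of Section S2, on which $\|\Delta\|_\infty\le C\tau/n$.

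By (S.1), $R_J\succeq\lambda I/16$ outside an event of probability $2e^{-cn}$. When both bounds hold,
$$\frac N{\sqrt k}\big\|R_J^{-1/2}\Delta_JR_J^{-1/2}\big\|_F\le\chi:=\frac{Cs\tau}{\lambda\sqrt k}.$$
If $\chi\ge\sqrt t$, the claim is again trivial. Otherwise apply Lemma S2, conditionally on $Z$, with $M=R_J$, $M'=R_J+\Delta_J$, $q=\sqrt t/\chi$ and the set $\mathcal B'=\operatorname{cor}^{-1}(\mathcal B)$. The condition on $q$ holds because $t\le ck$. We have $\mathbb Ep_{R_J}(\mathcal B')\le e^{-t}$, so Jensen's inequality yields
$$\mathbb P(\mathcal E,\ R^*_J\in\mathcal B)\le e^{Cq\chi^2}e^{-t(1-1/q)}+Ce^{-ck}\le e^{-t+C\chi\sqrt t}+Ce^{-ck}.\qquad∎$$

### S1.3. Proofs of Corollaries 1 and 2

For Corollary 1, one deficiency is zero by (2.1). For the other we compare Wishart laws, as in the work on sample amplification of Axelrod et al. (2024). We may assume that the asserted bound is small.

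Let $W_\nu$ be Wishart with identity scale and $\nu\ge2d$ degrees of freedom. The laws of $W_\nu/\nu$ form an exponential family with natural parameter $\nu$ and log-partition function
$$\Lambda(\nu)=\log\Gamma_d(\nu/2)-\frac{\nu d}2\log(\nu/2).$$
The trigamma function satisfies $\psi'(x)\le x^{-1}+x^{-2}$. Therefore
$$\Lambda''(\nu)=\frac14\sum_{i=0}^{d-1}\psi'\Big(\frac{\nu-i}2\Big)-\frac d{2\nu}\le C\frac{d^2}{\nu^2}.$$
The Kullback–Leibler divergence between $\nu=N$ and $\nu=N-k$ is thus at most $Ck^2d^2/n^2$. Conjugating by $\Sigma^{1/2}$ and using Pinsker's inequality gives $d_{\rm TV}(\mathsf P_{n,\Sigma},\mathsf P_{n-k,\Sigma})\le Ckd/n$. Add this to (4.1) and take $k=\lceil(n^2\log^4n/d)^{1/3}\rceil$.

For Corollary 2, Theorem 2 lets us replace $R^*$ by $\operatorname{cor}(W)$, where $W$ is Wishart with scale $\Sigma$ and $m$ degrees of freedom. We have
$$\log\det\operatorname{cor}(W)=\log\det W-\sum_j\log W_{jj}.$$
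By Bartlett's decomposition, $\log\det W-\log\det\Sigma$ is a sum of independent variables $\log\chi^2_{m-i}$, $0\le i<d$. Its variance is at most $Cd/m$. Each $W_{jj}$ is $\chi^2_m$, and the Gaussian Poincaré inequality gives
$$\operatorname{Var}\sum_j\log W_{jj}\le K\sum_j\mathbb E\frac4{W_{jj}}=\frac{4Kd}{m-2}.$$
The estimator computed from $\operatorname{cor}(W)$ is hence unbiased, with variance at most $Cd/n$. ∎

### S1.4. Proof of Proposition 1

Let $\rho=1/2$ and consider one block. Expand $b_1$ in Hermite polynomials of the first column $z$ of $Z$. This gives
$$\mu:=\mathbb E\langle b_1,b_2\rangle=\sum_{r\ge1}w_r\rho^r,\qquad w_r\ge0,\quad\sum_r w_r=1,\quad w_1=\|\mathbb E\,b_1z^\top\|_F^2.$$
By permutation invariance, $\mathbb E\,b_1z^\top$ is a multiple of the projection onto $H$. The length of the centered column is independent of $u_1$. Lemma S1 therefore gives, for large $n$,
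$$w_1=\frac{(\mathbb E\langle b_1,z\rangle)^2}N\le(\mathbb E\langle b_1,u_1\rangle)^2\le1-\frac{cL}n.$$
Hence $\mu\le\rho w_1+\rho^2(1-w_1)\le\rho-cL/n$. With $u_j$ in place of $b_j$, we instead have $w_1=(\mathbb E\chi_N)^2/N\ge1-1/N$, and the mean is at least $\rho-1/N$.

Let $S_{jl}=(N/m)\,b_j^\top\Pi b_l$ for $j,l\in\{1,2\}$, and let $\Sigma_0$ be the block of $\Sigma$. We have $\mathbb E(R_{12}-\rho)^2\le C/n$. Together with Theorem 1 and the variance of the beta distribution, this gives $\mathbb E\|S-\Sigma_0\|_F^2\le C/n$. The function $\operatorname{cor}$ is bounded and is smooth near $\Sigma_0$, so
$$R^*_{12}=S_{12}-\tfrac\rho2(S_{11}+S_{22}-2)+O(\|S-\Sigma_0\|_F^2).$$

Given $\Pi$, the blocks are independent. Each $\mathbb E\,b_jb_l^\top$ is a multiple of the projection onto $H$, so the linear part has conditional mean $\mu$. The average of the $d/2$ within-block entries of $R^*$ is therefore
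$$\mu+O_{\mathbb P}\big(n^{-1}+(nd)^{-1/2}\big).$$
The same argument with $u_j$ in place of $b_j$ applies to $\mathsf P_{n-k,\Sigma}$. The two centers differ by at least $cL/n$, which dominates the error term. Thresholding the average thus separates the two laws. ∎

## S2. Proof of Theorem 1

Let $\tau=L+\log(d/\delta)$. We may assume $\tau\le cn$, since $\|\hat R-R\|_\infty\le2$. We argue conditionally on $R$, and put $t=\log(3d^2/\delta)$.

The norm $\|e_j\|$ is the tangent of the angle between $b_j$ and $u_j$. It is at most $2\|b_j-u_j\|$ whenever $\|b_j-u_j\|\le1$. By Lemma S1, $\|e_j\|^2\le C\tau/n$ with probability at least $1-e^{-t}$.

Let $l\ne j$ and condition also on $u_j$, which fixes $e_j$. By (2.1),
$$u_l=R_{jl}u_j+(1-R_{jl}^2)^{1/2}\theta,$$
where $\theta$ is uniform on the unit sphere of $H\cap u_j^\perp$. Since $e_j\perp u_j$, (F1) shows that $|\langle u_l,e_j\rangle|\le\|e_j\|\sqrt{2t/(N-1)}$ with probability at least $1-2e^{-t}$.

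A union bound gives, with probability at least $1-\delta$,
$$\max_j\|e_j\|^2\le C\tau/n,\qquad\|U^\top E\|_\infty\le C\tau/n.\tag{S.8}$$
On this event $\|\Delta\|_\infty\le C\tau/n$. As $\Delta_{jj}=\|e_j\|^2\ge0$, (3.1) implies $\|\hat R-R\|_\infty\le2\|\Delta\|_\infty$. ∎

## S3. Auxiliary results and proofs

### S3.1. The marginal quantile process

**Lemma S1.** *Let $u$ be uniform on the unit sphere of $H$. For $t>0$,*
$$\mathbb P\big(\|b(u)-u\|^2>C(L+t)/n\big)\le e^{-t}.$$
*Moreover, $\mathbb E\|b(u)-u\|^2\ge cL/n$ for large $n$.*

*Proof.* Write $x^\uparrow$ for the increasing rearrangement of $x$. Let $z$ be standard Gaussian in $\mathbb R^n$, with mean $\bar z$ and centered version $z^c$, and take $u=z^c/\|z^c\|$. Let $\omega$ be the distance in $L^2(0,1)$ between the empirical quantile function of $z$ and $\Phi^{-1}$. Bobkov and Ledoux (2019, Corollary 6.14) prove that
$$cL/n\le\mathbb E\omega^2\le CL/n.$$

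Consider the step function equal to $a^0_r$ on $((r-1)/n,r/n]$. Since $(\Phi^{-1})'(x)\le C/(x(1-x))$, the $r$th interval contributes at most $Cn^{-1}\min(r,n+1-r)^{-2}$ to its squared distance from $\Phi^{-1}$. The distance is thus at most $C/\sqrt n$. Consequently,
$$\big|\,\|z^\uparrow-a^0\|-\sqrt n\,\omega\,\big|\le C,\qquad\big|\,\|a^0\|-\sqrt n\,\big|\le C.$$

Now $\|b(u)-u\|=\|u^\uparrow-a\|\le2\|z^\uparrow-a^0\|/\|a^0\|$, which has mean at most $C\sqrt{L/n}$. Sorting is 1-Lipschitz, so (F1) gives the tail bound.

For the lower bound, note that
$$\|z^\uparrow-a^0\|\le\sqrt n|\bar z|+\big|\|z^c\|-\|a^0\|\big|+\|a^0\|\,\|u^\uparrow-a\|.$$
The first two terms on the right have bounded second moments. ∎

### S3.2. Stability of matrix beta distributions

**Lemma S2.** *Let $16d\le k\le N/2$ and $M,M'\succ0$. Suppose that $A=M^{-1/2}(M'-M)M^{-1/2}$ satisfies $N\|A\|_F/\sqrt k\le\chi$. Then for $1\le q\le c\sqrt k/\chi$ and every Borel set $\mathcal B$,*
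$$p_{M'}(\mathcal B)\le e^{Cq\chi^2}p_M(\mathcal B)^{1-1/q}+2e^{-k/32}.$$
*Moreover, $\|p_{M'}-p_M\|_1\le C\chi+Ce^{-ck}$.*

*Proof.* By conjugation we may take $M=I$. The condition on $q$ ensures that $q\|A\|\le c\kappa$. For $|qx|\le1/2$,
$$0\le q\log(1+x)-\log(1+qx)\le q^2x^2.$$
Apply the upper bound to the eigenvalues of $T^{-1/2}AT^{-1/2}$ and the lower bound to those of $A$. By (S.3), on $\mathcal G$,
$$p_{I+A}^q\,p_I^{1-q}\le p_{I+qA}\exp\big(\alpha q^2(32/\kappa)^2\|A\|_F^2\big)\le p_{I+qA}\,e^{Cq^2\chi^2}.$$
Integration and Hölder's inequality prove the first claim. For the second we may assume that $\chi$ is small. Take $q=2$ and apply (S.4) to $\tilde p=\mathbf 1_{\mathcal G}\,p_{I+A}$. ∎

### S3.3. A Brascamp–Lieb inequality

The next inequality is due to Barthe et al. (2011). We include the argument for completeness.

**Lemma S3.** *Let $F_j$ be subspaces of $H$ whose projections satisfy $\sum_jP_j\preceq KI$. Let $O$ be Haar distributed on $SO(H)$, and let $g_j$ be a bounded measurable function of the restriction of $O$ to $F_j$. Then*
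$$\log\mathbb Ee^{\sum_jg_j}\le\frac1{2K}\sum_j\log\mathbb Ee^{2Kg_j},\qquad\operatorname{Var}\sum_jg_j\le2K\sum_j\operatorname{Var}g_j.$$

*Proof.* For a smooth positive density $\rho$ on $SO(H)$, let $\rho_j$ be its average over right translations by the rotations that fix $F_j$ pointwise. Identify gradients with skew-symmetric matrices. The component of such a matrix $\Xi$ orthogonal to the Lie algebra of this subgroup is $\Xi-(I-P_j)\Xi(I-P_j)$. Its squared Frobenius norm is at most $2\|P_j\Xi\|_F^2$. The Cauchy–Schwarz inequality therefore gives
$$\sum_j\int\frac{\|\nabla\rho_j\|_F^2}{\rho_j}\le2\sum_j\int\frac{\|P_j\nabla\rho\|_F^2}{\rho}\le2K\int\frac{\|\nabla\rho\|_F^2}{\rho}.$$
The heat semigroup commutes with right translations. Integrating along it yields $\sum_j\operatorname{Ent}\rho_j\le2K\operatorname{Ent}\rho$ for every bounded density.

For $\rho\propto e^{\sum_jg_j}$, it follows that
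$$\log\mathbb Ee^{\sum_jg_j}=\sum_j\int g_j\rho-\operatorname{Ent}\rho\le\sum_j\Big(\int g_j\rho_j-\frac{\operatorname{Ent}\rho_j}{2K}\Big).$$
The variational formula for entropy gives the first claim. Replacing $g_j$ by $tg_j$ and letting $t\to0$ gives the second. ∎

### S3.4. The matrix of ranking errors

Put $\ell^2=C_0\log n/n$ for a large universal constant $C_0$. Let $\bar E$ have columns $\bar e_j=e_j\mathbf 1\{\|e_j\|\le\ell\}$. Each $\bar e_j$ is a function of $u_j$ and is orthogonal to it. Its coordinates are exchangeable and sum to zero.

**Lemma S4.** *Let $d\le N/32$, and condition on a matrix $R$ with spectrum in $[1/K,K]$.*

*(i) With probability at least $1-C/n$,*
$$\bar E=E,\qquad\|U^\top\bar E\|_F\le C\frac{d\log n}n,\qquad\|U^\top\bar E\|\le C\frac{\sqrt d\,(\log n)^{7/2}}n.$$

*(ii) We have $\mathbb E\|\bar E^\top\bar E\|_F^2\le Cd\ell^4$.*

*(iii) For every fixed $d\times d$ matrix $\Psi$,*
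$$\log\mathbb E\exp\operatorname{tr}(\Psi^\top U^\top\bar E)\le Cd\ell^2\|\Psi\|^2/n.$$

*Proof.* We use the representation (2.1). Since $\sum_jv_jv_j^\top\preceq KI$, Lemma S3 applies to sums of functions of single columns.

**Proof of (i).** The first two claims follow from (S.8) with $\delta=1/n$. For the third, we first show that with probability at least $1-C/n$,
$$\|\bar E\|\le C\ell\log^2n.\tag{S.9}$$

Let $\xi=\bar E/\ell$. Its columns have norm at most one, and $\mathbb E\xi_{ij}^2\le1/n$. Lemma S3 gives $\mathbb E\exp(\sum_j\xi_{ij}^2/(2K))\le e$. With probability at least $1-1/n$, all rows therefore have squared norm at most $C\log n$.

Take a set of $s$ rows and a set of $t$ columns, and put $r=\max(s,t)$ and $\theta=\sqrt{st}/r$. We bound $(st)^{-1/2}\sum\xi_{ij}$, where the sum runs over this rectangle. The entries with $|\xi_{ij}|>\theta$ contribute, in absolute value, at most
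$$\frac1{\min(s,t)}\sum\xi_{ij}^2\le C\log n.$$
The other entries contribute $r^{-1}\sum\zeta_{ij}$, where $\zeta_{ij}=(\xi_{ij}/\theta)\mathbf 1\{|\xi_{ij}|\le\theta\}$.

The columns of $\xi$ sum to zero. Hence both $|\sum_{i=1}^n\zeta_{ij}|$ and $\sum_{i=1}^n\zeta_{ij}^2$ are at most $\theta^{-2}$, and
$$\frac1n\sum_{i=1}^ne^{\pm\zeta_{ij}}\le1+\frac2{n\theta^2}.$$
Given the unordered entries of a column, those in the chosen rows form a sample without replacement. Sampling with replacement can only increase the exponential moments of their sum (Hoeffding, 1963, Theorem 4). Combining this with Lemma S3, the sum over the rectangle satisfies
$$\mathbb E\exp\Big(\pm\frac1{2K}\sum\zeta_{ij}\Big)\le\exp\Big(\frac{st}{Kn\theta^2}\Big)\le e^r.$$
There are at most $n^{2r}$ rectangles with a given $r$. By a union bound, with probability at least $1-C/n$, all normalized rectangle sums are at most $C\log n$ in absolute value.

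A nonnegative vector $x$ with $\|x\|\le1$ is a nonnegative combination of normalized indicators of nested sets. If $x_1\ge x_2\ge\cdots$, the weights sum to $\sum_sx_s(\sqrt s-\sqrt{s-1})\le\sqrt{1+\log n}$. Splitting unit vectors into positive and negative parts now gives (S.9).

Next, let $P_J$ be the projection onto the span of $\{u_j:j\in J\}$. We have $P_J\preceq K\sum_{j\in J}u_ju_j^\top$. Thus $\sum_JP_J\preceq K^2I$ for any family of disjoint sets.

Halve $[d]=\{1,\dots,d\}$ repeatedly until only singletons remain. For a set $J$ in this tree with parent $J^+$, put $Q_J=P_{J^+}-P_J$. Since $P_{\{j\}}\bar e_j=0$,
$$P_{[d]}\bar e_j=\sum_{J\ni j,\ J\ne[d]}Q_J\bar e_j.$$
Let $\bar E_J$ consist of the columns indexed by $J$. On one level of the tree $\sum_JQ_J\preceq2K^2I$, so for $x\in\mathbb R^d$,
$$\Big\|\sum_JQ_J\bar E_Jx_J\Big\|\le\sqrt2\,K\max_J\|Q_J\bar E_J\|\,\|x\|.$$

Given $(u_j)_{j\in J}$, the matrix $\bar E_J$ is fixed and has rank at most $d$. The projection $Q_J$ has rank at most $d$, and it is uniformly distributed in the orthogonal complement of these vectors in $H$. By (F2) and (F3), with probability at least $1-Cn^{-2}$,
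$$\|Q_J\bar E_J\|\le C\sqrt{(d+\log n)/n}\;\|\bar E\|.$$
The tree has at most $2d$ nodes and at most $\log_2(2d)$ levels below the root. Also $\log(2d)\sqrt{d+\log n}\le C\sqrt d\log n$. Hence
$$\|U^\top\bar E\|\le\sqrt K\,\|P_{[d]}\bar E\|\le C\sqrt{d/n}\,\log n\,\|\bar E\|,$$
and (S.9) completes the proof of (i).

**Proof of (ii).** We have $\|\bar E^\top\bar E\|_F=\|\sum_j\bar e_j\bar e_j^\top\|_F$. By exchangeability, the mean of this sum is a multiple of the projection onto $H$, with trace at most $d\ell^2$. Its squared Frobenius norm is at most $d^2\ell^4/N\le d\ell^4$. By Lemma S3, the variances of the entries sum to at most $2Kd\ell^4$.

**Proof of (iii).** Let $V=(v_1,\dots,v_d)$, and let $w_j$ be the component of the $j$th column of $V\Psi$ orthogonal to $v_j$. Since $\bar e_j\perp Ov_j$,
$$\operatorname{tr}(\Psi^\top U^\top\bar E)=\sum_j\langle\bar e_j,Ow_j\rangle.$$
The matrix $(w_1,\dots,w_d)$ has norm $\omega\le C\|\Psi\|$, and we may assume $\omega>0$.

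Choose orthonormal vectors $z_1,\dots,z_d\in H$ orthogonal to all the $v_j$, and put $w_j^\pm=w_j\pm\omega z_j$. By convexity, it suffices to prove the bound with $w_j^+$ in place of $w_j$, and likewise with $w_j^-$.

Fix the sign. We have $\omega^2\le\|w_j^\pm\|^2\le2\omega^2$, and the matrix with these columns has squared norm at most $2\omega^2$. The projections onto the planes spanned by $v_j$ and $w_j^\pm$ therefore sum to at most $(K+2)I$.

Given $Ov_j$, the vector $Ow_j^\pm$ is uniform on a sphere in $H\cap(Ov_j)^\perp$. Lemma S3 and (F1), with $q=2(K+2)$, give
$$\log\mathbb E\exp\sum_j\langle\bar e_j,Ow_j^\pm\rangle\le\frac{q\,d\,\ell^2\omega^2}{N-1}.\qquad∎$$
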